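\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remarque}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Fc}{\mathcal F}
\newcommand{\vr}{{\rm v}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\times}
\newcommand{\dt}{\partial_t}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\sl Step #1.}}

\title{Second order stochastic target problems with market impact:\\ continuous coefficients and several assets}
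\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We return to the super-hedging problem with generalized market impact of Bouchard, Loeper, Soner and Zhou. For one asset, we show that the price is the largest viscosity solution of the pricing equation without assuming that the nonlinearity is smooth, convex or monotone in the gamma. The same holds for any number of assets under a condition of convexity at infinity, which covers all convex and all uniformly parabolic equations. Without this condition the statement is false: we exhibit a market with two assets in which the price is not a viscosity subsolution. When the gamma constraint comes from a constant impact matrix, we identify the price whether or not the condition holds. It is an inf-convolution of the largest solution of another equation, written in terms of the unaffected price.
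\end{abstract}

\section{Introduction}

Building on \cite{Lo,BLZ1,BLZ2}, Bouchard, Loeper, Soner and Zhou \cite{BLSZ} studied covered European options in a market where the gamma $\gamma$ of the hedger acts on the stock price $X$ and on the wealth $V$. With $Y$ the number of stocks held, the dynamics are
\begin{equation}\label{dyn}
\begin{aligned}
X&=x+\int_t^\cdot\mu(s,X_s,\gamma_s,b_s)ds+\int_t^\cdot\sigma(s,X_s,\gamma_s)dW_s,\\
Y&=y+\int_t^\cdot b_sds+\int_t^\cdot\gamma_sdX_s,\\
V&=v+\int_t^\cdot F(s,X_s,\gamma_s)ds+\int_t^\cdot Y_s\cdot dX_s.
\end{aligned}
\end{equation}
The super-hedging price $\vr(t,x)$ is the infimum of the $v$ for which some control $(y,b,\gamma)$ achieves $V_T\ge g(X_T)$. Set
$$
\bar F(t,x,z):=\tfrac12\Tr[z\,\sigma\sigma^\top(t,x,z)]-F(t,x,z).
$$
Their main result \cite[Theorem 3.5]{BLSZ} concerns one asset and coefficients that are finite for $z<\bar\gamma(t,x)$. It states that $\vr$ is a continuous viscosity solution of
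\begin{equation}\label{old}
\min\{-\dt\vr-\bar F(\cdot,\partial^2_x\vr)\,,\,\bar\gamma-\partial_x^2\vr\}=0,
\end{equation}
with a face-lifted terminal condition. No dynamic programming principle is available, and the proof goes through classical solutions. It requires $\bar F\in C^{1,3,3}$, $\partial_z\bar F>0$, and structural bounds on $\dt\bar F$ and $\partial_x^2\bar F$. The earlier argument of \cite{BLZ2} requires $\bar F$ to be convex.

Later work has gone in other directions. Bouchard and Tan \cite{BT} replicate path-dependent claims on one asset, under a relation between $\sigma$ and $F$ that provides a dual control problem. Loeper and Quir\'os \cite{LQ} prove interior estimates for classical solutions. Itkin and S\'anchez-Betancourt \cite{IS} treat one asset with linear impact and execution costs. For several assets and a general nonlinearity, the results that we know of \cite{CST,ST} assume that the hedger does not move $X$.

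One would like to say that, in any dimension $d$ and for all continuous coefficients, $\vr$ solves the natural version of \eqref{old}. We show that this is true for $d=1$ and false for $d=2$.

\smallskip
- Theorem \ref{main} identifies $\vr$ with the \emph{largest} viscosity solution. For $d=1$, the smoothness, the monotonicity and the structural bounds of \cite{BLSZ} are all removed. For $d\ge2$, we need one more condition, \eqref{C} below. It holds for convex equations and for uniformly parabolic ones, including those which have no classical solution.

- Theorem \ref{counter} shows that \eqref{C} can not be dropped. In a market with two assets and constant coefficients, $\vr$ violates the maximum principle. In particular, it does not satisfy the dynamic programming principle in the variables $(t,x)$.

- Theorem \ref{const} gives the correct statement when the constraint reads $f^{1/2}\gamma f^{1/2}<I$ for a constant matrix $f\ge0$, without \eqref{C}. The relevant equation is then posed in the variable $X-fY$. The case $f=0$, in which there is no constraint, is a counterpart of \cite{ST} with feedback on $X$.
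\smallskip

We do not improve on the exact replication result of \cite{BLSZ} for smooth data. Also, when \eqref{C} fails and the constraint is not of the above form, we only obtain a lower bound.

Our proofs use no regularity theory, and several of their ingredients are borrowed. The upper bounds follow Perron's method \cite{Ish}, used in place of dynamic programming as in \cite{BS}. We glue supersolutions by a regularized minimum, as Richberg \cite{Ri} does for plurisubharmonic functions, and we replace convexity by \eqref{C} and Sard's theorem. This yields $C^\infty$ supersolutions, to be compared with the $W^{1,2}_\infty$ ones of \cite{DK} for uniformly parabolic equations. The monotone envelope of $\bar F$, and hedges whose gamma exceeds the Hessian of the price, appear in \cite{CST,CeST}. The strategy of Section \ref{sec:const} is modelled on the game of Kohn and Serfaty \cite{KS}. The variable $X-fY$ corresponds to the Legendre transform used in \cite{Lo,LQ}. The counterexample was suggested by the obstruction to smoothing $q$-convex functions found in \cite{DF}. It is akin to the failure of the Lewy rotation to preserve viscosity solutions, see \cite{CSY,MS}.

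Section \ref{sec:model} sets up the model and Section \ref{sec:pde} proves Theorem \ref{main}. Constant impact matrices are treated in Section \ref{sec:const} and the counterexample in Section \ref{sec:counter}.

\medskip\noindent{\bf General notations.}
$W$ is a $d$-dimensional Brownian motion with augmented filtration $(\Fc_t)$. We write $\bS$ for the symmetric $d\x d$ matrices, with their usual order and the operator norm, and $\jb x:=(1+|x|^2)^{1/2}$. The symbols $D$, $D^2$ denote space derivatives, and smooth means $C^\infty$. We set $\Oc:=[0,T]\x\R^d$. Boundaries, neighborhoods and local extrema are relative to $\Oc$. We abbreviate upper and lower semicontinuous as usc and lsc. The constants $C,c>0$ may change from line to line.

\section{The market with impact}\label{sec:model}

The domain of the coefficients is a union $\Dc=\cup_{k\ge1}\Dc_k$ of closed subsets of $\Oc\x\bS$, with sections $\Dc(t,x)\subset\bS$. The following is assumed throughout, for all $k\ge1$.
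\begin{itemize}
\item[(A1)] $\Oc\x\{0\}\subset\Dc_1$, $|z|\le k$ on $\Dc_k$, and $\Dc_{k+1}$ contains all the points within some distance $r_k>0$ of $\Dc_k$. If $(t,x,z)\in\Dc_k$, $z'\le z$ and $|z'|\le k$, then $(t,x,z')\in\Dc_k$. Each $\Dc(t,x)$ is convex.
\item[(A2)] On $\Dc_k$, the $d\x d$ matrix $\sigma$ is Lipschitz, $\sigma$ and $\sigma^{-1}$ are bounded, and $F$ is bounded and uniformly continuous. On $\Dc_k\x\{|b|\le k\}$, $\mu$ is Lipschitz with linear growth.
\item[(A3)] $\bar F$ is bounded from below on $\Dc\cap\{z\ge-kI\}$.
\item[(A4)] $g$ is lsc, bounded from below, and has linear growth.
\end{itemize}
Thus $\Dc$ is open, each of its compact subsets lies in some $\Dc_k$, and $\bar F$ is bounded and uniformly continuous on $\Dc_k$.

A control $\phi=(y,b,\gamma)$ consists of $y\in\R^d$, a progressively measurable process $b$, and an $\bS$-valued It\^o process $d\gamma=\beta ds+\alpha dW$. It is \emph{admissible} at $(t,x)$ if \eqref{dyn} has a solution such that, for some $k$,
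$$
(\cdot,X,\gamma)\in\Dc_k,\qquad|b|+|\alpha|\le k,\qquad|\beta|\le k\jb X\qquad\mbox{on }[t,T].
$$
For $t<T$, we set
$$
\vr(t,x):=\inf\{v\in\R:\ V_T\ge g(X_T)\mbox{ a.s.\ for some admissible }\phi\}.
$$

\begin{remarque}
In \cite{BLSZ}, the process $(b,\gamma,\alpha,\beta)$ is bounded and continuous, and its conditional oscillation over intervals of length $\delta$ is at most $k\delta$. Read literally, the last requirement forces $\alpha=0$ and excludes the hedge $\gamma=\partial_x^2u(\cdot,X)$ used there, so we omit it. Our lower bounds hold for any smaller class of controls. When $\bar F$ is non-decreasing in $z$, the upper bound in Theorem \ref{main} only uses hedges $\gamma=D^2w(\cdot,X)$ with $w$ smooth, for which $(b,\gamma,\alpha,\beta)$ is bounded and continuous.
\end{remarque}

\begin{example}\label{ex}
(a) The assumptions of \cite[Sections 2 and 3]{BLSZ} imply (A1)-(A4), with $\Dc_k=\{F\le k+k_0,\ |z|\le k\}$ for a large $k_0$.

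(b) For $d=1$, constant impact $f>0$ and constant spread $\bar f\ge-f/2$, the model of \cite[Example 2.1]{BLSZ} gives
$$
\bar F=\sigma_\circ^2\,\frac{z/2+\bar fz^2}{(1-fz)^2},\qquad z<1/f.
$$
Here $\partial_z\bar F$ has the sign of $1+(f+4\bar f)z$. If $\bar f>-f/4$, then $\bar F$ is not monotone. This case is outside the scope of \cite[Theorem 3.5]{BLSZ}, but is covered below.

(c) Linear impact on $d$ assets, with a matrix $f(t,x)\ge0$, corresponds to $\sigma=(I-fz)^{-1}\sigma_\circ$ and $\bar F=\frac12\Tr[\sigma_\circ\sigma_\circ^\top z(I-fz)^{-1}]$ on $\{f^{1/2}zf^{1/2}<I\}$. This function is convex and non-decreasing in $z$.
\end{example}

\section{PDE characterization}\label{sec:pde}

Formally, a hedger whose wealth must stay above a smooth function $\vp(\cdot,X)$ has to hold $Y=D\vp$ when the two meet. He may use any $\gamma\ge D^2\vp$, provided that $\dt\vp+\bar F(\cdot,\gamma)\le0$. This leads to
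\begin{equation}\label{pde}
\begin{gathered}
-\dt\vp-H(\cdot,D^2\vp)=0\quad\mbox{on }[0,T)\x\R^d,\\
H(t,x,a):=\inf\{\bar F(t,x,z):z\in\Dc(t,x),\ z\ge a\}.
\end{gathered}
\end{equation}
Since $\Dc$ is open, one can restrict the infimum to $z>a$. Hence $H$ is usc. It is non-decreasing in $a$, finite on $\Dc$, and equal to $+\infty$ elsewhere. If $\bar F$ is non-decreasing in $z$, then $H=\bar F$ on $\Dc$, and \eqref{pde} is \eqref{old} for $d=1$.

A \emph{subsolution} is a usc function $U:\Oc\to[-\infty,\infty)$, with $U\le C\jb x$, such that $\dt\vp+H(\cdot,D^2\vp)\ge0$ wherever a smooth $\vp$ touches $U$ from above at a time $t<T$. It is a \emph{viscosity solution} if, in addition, $\dt\vp+H_*(\cdot,D^2\vp)\le0$ wherever $\vp$ touches $U_*$ from below at a time $t<T$. The star denotes the lsc envelope. The face-lift of $g$ is
$$
\hat g:=\inf\{h\in C^2(\R^d):h\ge g\mbox{ and }D^2h(x)\in\overline{\Dc(T,x)}\mbox{ for all }x\},
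$$
and we put $\vr(T,\cdot):=\hat g$.

We say that $H$ is \emph{convex at infinity} if, for all $(t,x)\in\Oc$, $z_0,z_1\in\Dc(t,x)$, $\theta\in(0,1)$ and $\nu\in\R^d\setminus\{0\}$,
\begin{equation}\label{C}\tag{C}
\inf_{\lambda\ge0}H\big(t,x,(1-\theta)z_0+\theta z_1-\lambda\nu\nu^\top\big)\le(1-\theta)H(t,x,z_0)+\theta H(t,x,z_1).
\end{equation}
This always holds for $d=1$, by monotonicity. It also holds when $H$ is convex, as in Example \ref{ex}(c), and when $H$ is uniformly parabolic, since the left-hand side is then $-\infty$.

\begin{theo}\label{main}
Assume that $d=1$ or, more generally, that \eqref{C} holds.
\begin{itemize}
\item[\rm(i)] $\vr$ is a viscosity solution of \eqref{pde}, and $\vr\ge U$ for every subsolution $U$ such that $U(T,\cdot)\le\hat g$. Moreover, $\vr$ is the infimum of a family of smooth classical supersolutions.
\item[\rm(ii)] $\vr(t,x')\to\hat g(x)$ as $(t,x')\to(T,x)$, at each continuity point $x$ of $\hat g$.
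\item[\rm(iii)] Let $d=1$ and $\Dc=\{z<\bar\gamma\}$, with $\bar\gamma$ continuous or identically $+\infty$. If $F(\cdot,0)=H(\cdot,0)=0$ and $\hat g$ is uniformly continuous, then $\vr$ is continuous on $\Oc$.
\end{itemize}
\end{theo}

The hypotheses of (iii) hold in \cite{BLSZ}, so that the viscosity statement of \cite[Theorem 3.5]{BLSZ} is a special case. If \eqref{pde} has a comparison principle, then $\vr$ is its only solution. In general, ``largest'' can not be replaced by ``unique''.

\begin{remarque}
Take $d=1$, $\Dc=\Oc\x\R$, $\bar F=a(x)z$ with $a=|x|^{1/2}\wedge1$, and $g=|x|$. Then $(t,x)\mapsto|x|$ is a viscosity solution. As $1/a$ is locally integrable, $dZ=\sqrt{2a(Z)}dW$ has a weak solution that starts from $0$ at time $t$ and leaves it \cite[Section 5.5]{KaS}. It\^o's formula, applied to the classical supersolutions in (i), gives $\vr(t,0)\ge\E|Z_T|>0$.
\end{remarque}

The proof has two halves. We first show that $\vr$ dominates every subsolution. We then show that the infimum of the smooth supersolutions is a subsolution which dominates $\vr$. Only the second half uses \eqref{C}.

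\subsection{Change of variables and verification}

The results of this subsection and of the next one are used again in Sections \ref{sec:const} and \ref{sec:counter}. We therefore fix a matrix $f\ge0$ in $\bS$, and assume that either $f=0$ or
\begin{equation}\label{Df}
\Dc_k=\Oc\x\{z:|z|\le k,\ f^{1/2}zf^{1/2}\le(1-1/k)I\},\qquad k\ge1.
\end{equation}
For Theorem \ref{main}, one takes $f=0$ and all the tildes below can be ignored.

Set $\tilde z:=z(I-fz)^{-1}$, so that $z=\tilde z(I+f\tilde z)^{-1}$. Under \eqref{Df}, this is a smooth bijection from $\Dc(t,x)$ onto $\{a\in\bS:I+f^{1/2}af^{1/2}>0\}$. Note that this image is stable under the addition of non-negative matrices. Define
$$
\xi:=X-fY,\quad\tilde V:=V-\tfrac12Y\cdot fY,\quad\tilde\sigma:=(I-f\gamma)\sigma,\quad\tilde b:=(I+\tilde\gamma f)b.
$$
By It\^o's formula, \eqref{dyn} is equivalent to
\begin{equation}\label{dyn2}
\begin{gathered}
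d\xi=[(I-f\gamma)\mu-fb]ds+\tilde\sigma dW,\qquad dY=\tilde b\,ds+\tilde\gamma\,d\xi,\\
d\tilde V=Y\cdot d\xi+\big(\tfrac12\Tr[\tilde\gamma\tilde\sigma\tilde\sigma^\top]-\bar F(s,X,\gamma)\big)ds.
\end{gathered}
\end{equation}
The corresponding equation and payoff are
\begin{equation}\label{pdef}
-\dt\vp-H^f(\cdot,D\vp,D^2\vp)=0,\qquad g^f(\xi):=\sup_{y\in\R^d}\{g(\xi+fy)-\tfrac12y\cdot fy\},
\end{equation}
where
$$
H^f(t,\xi,p,a):=\inf\{\bar F(t,\xi+fp,z):z\in\Dc(t,\xi+fp),\ \tilde z\ge a\}.
$$
The function $H^f$ is usc, and may take the value $-\infty$. Subsolutions and solutions are defined as for \eqref{pde}. The payoff $g^f\ge g$ has linear growth, and it is continuous if $g$ is.

Fix $\delta_0>0$ such that $\Oc\x\{|z|\le4\delta_0\}\subset\Dc_2$, and set
$$
w_0(t,x):=L_0(R_0^2+|x|^2)^{1/2}+(T-t)(1+\sup\nolimits_{\Dc_2}|\bar F|).
$$
We choose $L_0$, then $R_0$, so large that $w_0(T,\cdot)\ge g^f$ and $0\le D^2w_0\le\delta_0I$.

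All our strategies consist in holding the gradient of a path-dependent function. A \emph{rule} on $[t,T]$ assigns to each continuous path $\xi$, in a measurable and non-anticipative way, smooth functions $(\Psi_s)_{s\in[t,T]}$ on $\R^d$ with the following properties.
\begin{itemize}
\item $\Psi_t$ does not depend on the path, and $s\mapsto\Psi_s$ is continuous.
\item On each interval of a fixed finite partition, $s\mapsto\Psi_s$ is $C^1$. The space derivatives of orders $1$ to $5$ of $\Psi_s$ and $\dot\Psi_s$ are uniformly bounded. They are Lipschitz functionals of the path on this interval, once its earlier part is given.
\item $D^2\Psi_s(\xi_s)=\tilde z_s$, where $(s,\xi_s+fD\Psi_s(\xi_s),z_s)\in\Dc_k$ for a fixed $k$.
\end{itemize}
The \emph{cost rate} of the rule is $c_s:=\dot\Psi_s(\xi_s)+\bar F(s,\xi_s+fD\Psi_s(\xi_s),z_s)$.

\begin{lemme}\label{verif}
If $\Psi_T\ge g^f$ and $\int_t^Tc_sds\le\eta$ along every path, then
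$$
\vr(t,x)\le\eta+\inf_y\{\Psi_t(x-fy)+\tfrac12y\cdot fy\}.
$$
\end{lemme}

\begin{proof}
As $\Psi_t$ is Lipschitz, the infimum is attained. At a minimizer, $fy=fD\Psi_t(\xi_0)$ with $\xi_0:=x-fy$, so we may take $y=D\Psi_t(\xi_0)$. Define the following functionals of the path:
$$
Y=D\Psi(\xi),\quad X=\xi+fY,\quad\tilde\gamma=D^2\Psi(\xi),\quad\tilde b^i=\partial_i\dot\Psi(\xi)+\tfrac12\Tr[\tilde\sigma\tilde\sigma^\top D^2\partial_i\Psi(\xi)].
$$
On each interval of the partition, the first equation of \eqref{dyn2} then has locally Lipschitz coefficients with linear growth. Let $\xi$ be its solution starting from $\xi_0$. It\^o's formula shows that the second equation holds, that the control is admissible, and that $d(\tilde V_s-\Psi_s(\xi_s))=-c_sds$. Starting from $v=\eta+\Psi_t(\xi_0)+\frac12y\cdot fy$, we obtain $\tilde V_T\ge g^f(\xi_T)\ge g(X_T)-\frac12Y_T\cdot fY_T$.
\end{proof}

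\subsection{A supersolution below each hedge, and partial comparison}

We call \emph{$k$-supersolution} an lsc function $w:\Oc\to\R$, bounded from below, with the following property. Whenever a smooth $\vp$ touches $w$ from below at $(t,\xi)$, $t<T$, there is $z$ such that, at this point,
\begin{equation}\label{ksuper}
(t,\xi+fD\vp,z)\in\Dc_k,\qquad\tilde z\ge D^2\vp,\qquad\dt\vp+\bar F(t,\xi+fD\vp,z)\le0.
\end{equation}
For instance, $w_0$ is a $2$-supersolution. Instead of a weak formulation of the problem, as in \cite{BLZ2,BLSZ}, we use the support of the law of a single hedge.

\begin{prop}\label{support}
Let $(y,b,\gamma)$ be admissible at $(t,x)$, and let $v$ be such that $V_T\ge g(X_T)$. Then, for some $k$, there is a $k$-supersolution $w$ with $w(t,x-fy)\le v-\frac12y\cdot fy$ and $w(T,\cdot)\ge g^f$. If $f=0$, then $w(T,\cdot)\ge\hat g$.
\end{prop}

\begin{proof}
Let $k\ge2$ be as in the definition of admissibility.

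\step1 Fix $s\in[t,T)$ and $y'\in\R^d$, and set $q:=y'-Y_s$, $\Delta:=fq$. By (A2), $\sup|X|$ has Gaussian tails, so that Novikov's criterion applies on short intervals. Conditionally on $\Fc_s$, there is thus an equivalent measure under which $X$ has the constant drift $\Delta/(T-s)$ on $[s,T]$. Let $\E'$ be the corresponding conditional expectation. Since $\Delta\cdot\gamma\Delta\le(1-1/k)q\cdot fq$, \eqref{dyn} gives
$$
\E'[V_T]\le V_s+Y_s\cdot\Delta+\tfrac12(1-1/k)q\cdot fq+C(T-s)(1+|\Delta|).
$$
Now $V_s+Y_s\cdot\Delta+\frac12q\cdot fq=\tilde V_s+\frac12y'\cdot fy'$ and $|\Delta|^2\le|f|\,q\cdot fq$. Therefore
\begin{equation}\label{gir}
\tilde V_s+\tfrac12y'\cdot fy'\ge\E'[g(\xi_s+fy'+M)]+c|f(y'-Y_s)|^2-C(T-s),
\end{equation}
where $\E'[M]=0$ and $\E'|M|^2\le C(T-s)$. For $y'=0$, this shows that $\tilde V\ge c|fY|^2-C$.

\step2 Let $\Sigma$ be the closure of the union over $s\in[t,T)$ of the supports of the laws of $(s,\xi_s,\tilde V_s)$. Set
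$$
\underline w(s,\xi):=\inf\{v':(s,\xi,v')\in\Sigma\},\qquad w:=\min(\underline w,w_0),
$$
with $\inf\emptyset=+\infty$. Then $w$ is lsc and bounded from below, $\tilde V_s\ge w(s,\xi_s)$ a.s., and $w(T,\cdot)$ is the lower limit of $w$ from times $s<T$. By (A4), for all $x'$ and $\eta>0$, we have $g\ge g(x')-\eta-L|\cdot-x'|^2$ for some $L$. Inserting this in \eqref{gir} with $x'=\xi+fy'$ gives $w(T,\xi)\ge g(\xi+fy')-\frac12y'\cdot fy'$. Hence $w(T,\cdot)\ge g^f$.

\step3 Let $\vp$ touch $w$ from below at $(\bar t,\bar\xi)$, $\bar t<T$. If $w=w_0$ at this point, then \eqref{ksuper} holds. Otherwise, there are times $t_n$ and events $A_n\in\Fc_{t_n}$ of positive probability on which
$$
|t_n-\bar t|+|\xi_{t_n}-\bar\xi|+|\tilde V_{t_n}-w(\bar t,\bar\xi)|\le1/n.
$$
By Step 1, $X_{t_n}=\xi_{t_n}+fY_{t_n}$ is bounded on $A_n$, uniformly in $n$. Put $h_n:=n^{-1/2}$. After shrinking $A_n$ and passing to a subsequence, we can assume that, uniformly on $A_n$,
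$$
(X_{t_n},\gamma_{t_n})\to(\bar x,z),\qquad h_n^{-1/2}\big(Y_{t_n}-D\vp(t_n,\xi_{t_n})\big)-p_n\to0,
$$
where $(\bar t,\bar x,z)\in\Dc_k$ and the $p_n$ are deterministic.

We work under $\bP(\cdot|A_n)$, and $o(\cdot)$ is meant in probability. The coefficients of $X$ and $\gamma$ are bounded as long as $X$ is. Thus $(X,\gamma)=(\bar x,z)+o(1)$ on $[t_n,t_n+h_n]$. It follows that $\zeta_n:=h_n^{-1/2}(\xi_{t_n+h_n}-\xi_{t_n})$ converges in law to a non-degenerate centered Gaussian vector, and that $Y-Y_{t_n}=\tilde z(\xi-\xi_{t_n})+o(h_n^{1/2})$ on this interval. As $\tilde z$ is symmetric, \eqref{dyn2} yields
$$
\tilde V_{t_n+h_n}-\tilde V_{t_n}=h_n^{1/2}Y_{t_n}\cdot\zeta_n+h_n\big[\tfrac12\zeta_n\cdot\tilde z\zeta_n-\bar F(\bar t,\bar x,z)+o(1)\big].
$$
The difference $\tilde V-\vp(\cdot,\xi)$ is $o(h_n)$ at $t_n$. It is non-negative at $t_n+h_n$ with probability tending to $1$. By Taylor's formula, with probability tending to $1$,
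$$
0\le p_n\cdot\zeta_n+\tfrac12\zeta_n\cdot(\tilde z-D^2\vp)\zeta_n-\dt\vp-\bar F(\bar t,\bar x,z)+o(1),
$$
the derivatives being taken at $(\bar t,\bar\xi)$. This forces $(p_n)$ to be bounded, whence $\bar x=\bar\xi+fD\vp$. If $p$ is a limit point of $(p_n)$, then
$$
p\cdot\zeta+\tfrac12\zeta\cdot(\tilde z-D^2\vp)\zeta-\dt\vp-\bar F(\bar t,\bar x,z)\ge0\quad\mbox{for all }\zeta\in\R^d.
$$
Taking $\zeta=0$ and then $|\zeta|\to\infty$, we get \eqref{ksuper}.

\step4 Let $f=0$ and $\psi:=w(T,\cdot)$. Suppose that $\vp$ touches $\psi$ from below at $\bar x$, on a small closed ball $B$ centered at $\bar x$. Take $(s_n,x_n)\to(T,\bar x)$ with $s_n<T$ and $w(s_n,x_n)\to\psi(\bar x)$. Minimize
$$
w(s,x')-\vp(x')+|x'-\bar x|^4+(s-s_n)^2/(T-s_n)^2
$$
over $[2s_n-T,T]\x B$. The minimizers are interior for $n$ large, and converge to $(T,\bar x)$. By Step 3, there is $z\ge D^2\vp(\bar x)$ with $(T,\bar x,z)\in\Dc_k$.

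In particular $D^2\psi\le kI$ in the viscosity sense, so that $\psi-k|\cdot|^2/2$ is concave, see e.g.\ \cite{ALL}. Being bounded from below and of linear growth, $\psi$ satisfies $|D\psi|\le C\jb\cdot$. Its distributional Hessian is bounded above by its a.e.\ Hessian $D^2\psi$. By (A1), there is $r>0$ such that $D^2\psi(x')+rI\in\Dc(T,x'')$ for a.e.\ $x'$ and all $|x''-x'|\le r$. Let $\psi_\eps$ be a mollification of $\psi$ at scale $\eps$. For $\eps$ small, $\psi_\eps+C\eps\jb\cdot^2$ lies above $\psi\ge g$, and its Hessian belongs to $\overline{\Dc(T,\cdot)}$ by convexity. It therefore dominates $\hat g$, and we let $\eps\to0$.
\end{proof}

Since $z$ is bounded in \eqref{ksuper}, the next result needs no structure condition.

\begin{prop}\label{comp}
Let $U$ be a subsolution of \eqref{pdef} and $w$ a $k$-supersolution. If $U(T,\cdot)\le w(T,\cdot)$, then $U\le w$.
\end{prop}

\begin{proof}
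Otherwise, set $\pi:=\eta(T-t)+\lambda(1+T-t)|x|^2$ and fix $\eta>0$ such that $\sup(U-\pi-w)>0$ for all small $\lambda>0$. Maximize
$$
(U-\pi)(t,x)-w(s,x')-\tfrac n2(|t-s|^2+|x-x'|^2).
$$
As $n\to\infty$, we have $|t-s|+|x-x'|\to0$ at the maximum, and eventually $t,s<T$. By \cite[Theorem 3.2]{CIL}, there are $\tau$, $p$ and $A\le B$ such that $(\tau,p,A)$ is in the closed parabolic superjet of $U-\pi$ at $(t,x)$, and $(\tau,p,B)$ in the closed subjet of $w$ at $(s,x')$. As $\Dc_k$ is closed and bounded in $z$, there is $z$ with
$$
(s,x'+fp,z)\in\Dc_k,\qquad\tilde z\ge B,\qquad\tau+\bar F(s,x'+fp,z)\le0.
$$
Define $z'$ by $\tilde z'=\tilde z+D^2\pi$, so that $|z'-z|\le C\lambda$. For $\lambda$ small and $n$ large, $(t,x+fp+fD\pi,z')\in\Dc_{k+1}$. This follows from (A1) if $f=0$, and from \eqref{Df} otherwise. Since $H^f$ is usc and $\tilde z'\ge A+D^2\pi$, the subsolution property gives
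$$
\eta+\lambda|x|^2\le\bar F(t,x+fp+fD\pi,z')-\bar F(s,x'+fp,z).
$$
The right-hand side is bounded, so that $|D\pi|\le C\sqrt\lambda$. By uniform continuity, it then vanishes as $n\to\infty$ and $\lambda\to0$, a contradiction.
\end{proof}

Combining the two propositions, we obtain the lower bound.

\begin{cor}\label{lower}
Let $U$ be a subsolution of \eqref{pdef} with $U(T,\cdot)\le g^f$, or with $U(T,\cdot)\le\hat g$ if $f=0$. Then, for $t<T$,
$$
\vr(t,x)\ge\inf_y\{U(t,x-fy)+\tfrac12y\cdot fy\}.
$$
\end{cor}

By (A3), this applies to $U=\inf g-C(T-t)$. Hence $\vr$ is bounded from below.

\subsection{Smooth supersolutions}

Until the end of this section, $f=0$ and \eqref{C} holds. A smooth function $\vp$ on $\Oc$ is called \emph{strict on $K$} if $\dt\vp+H(\cdot,D^2\vp)<0$ on $K$, and $\vp(T,x)\ge g(x)$ whenever $(T,x)\in K$. Let $\Sc$ be the set of functions $w$ that are strict on $\Oc$ and such that, for $|x|$ large, $w-w_0$ is a non-increasing function of $t$ alone. Then $w_0\in\Sc$, and we set
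$$
u:=\inf\{w:w\in\Sc\}.
$$

\begin{lemme}\label{glue}
Let $w_1\in\Sc$. Let $w_2$ be strict on a compact set $K$, with $w_2>w_1$ on $\partial K$. For each $\eta>0$, there is $w\in\Sc$ such that $w\le\min(w_1,w_2)+3\eta$ on $K$.
\end{lemme}

\begin{proof}
Put $\psi:=w_1-w_2$. For $c\in\R$, consider the compact set
$$
Z_c:=\{t:\psi(t,x)=c\mbox{ and }D\psi(t,x)=0\mbox{ for some }(t,x)\in K\}.
$$
For each $t$, Sard's theorem shows that $t\notin Z_c$ for a.e.\ $c$. By Fubini's theorem, we can fix $c\in(0,\eta)$ such that $Z_c$ is Lebesgue-null.

Let $\Theta$ be smooth, with $\Theta(s)=s^+$ for $|s|\ge1$ and $\Theta''>0$ on $(-1,1)$. For $0<\eps<c$, set
$$
w^\eps:=w_1+\eps-\eps\Theta\big((\psi-c)/\eps\big)\ \mbox{ on }K,\qquad w^\eps:=w_1+\eps\ \mbox{ elsewhere}.
$$
This function is smooth because $\psi<0$ on $\partial K$. On $K$, it satisfies $0\le w^\eps-\min(w_1,w_2)\le2\eta$ and, with $\theta:=\Theta'((\psi-c)/\eps)\in[0,1]$,
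\begin{align*}
\dt w^\eps&=(1-\theta)\dt w_1+\theta\dt w_2,\\
D^2w^\eps&=(1-\theta)D^2w_1+\theta D^2w_2-\eps^{-1}\Theta''\big((\psi-c)/\eps\big)D\psi D\psi^\top.
\end{align*}
As the sections of $\Dc$ are convex and $H$ is monotone, $E^\eps:=\dt w^\eps+H(\cdot,D^2w^\eps)$ is less than a constant $C$ on $K$, uniformly in $\eps$. Choose a smooth function $e\ge0$ of $t$ such that $\int_0^Te\le\eta$ and $e\ge C$ on an open neighborhood $J$ of $Z_c$.

We claim that $E^\eps<0$ on $K\cap\{t\notin J\}$ for $\eps$ small. If not, $E^{\eps_n}(t_n,x_n)\ge0$ along a sequence of this set, with $\eps_n\to0$. Then $s_n:=(\psi(t_n,x_n)-c)/\eps_n$ lies in $(-1,1)$, and we may assume that $(t_n,x_n,s_n)\to(t,x,s)$. We have $\psi(t,x)=c$ and $t\notin Z_c$, so that $\nu:=D\psi(t,x)\ne0$.

If $|s|=1$, then $\theta$ tends to $0$ or $1$. Since $H$ is monotone and usc, $\limsup E^{\eps_n}(t_n,x_n)<0$. If $|s|<1$, then $\eps_n^{-1}\Theta''(s_n)\to\infty$. For all $\lambda\ge0$ and $\theta=\Theta'(s)$, the same upper limit is thus at most
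$$
\big[(1-\theta)\dt w_1+\theta\dt w_2+H\big(\cdot,(1-\theta)D^2w_1+\theta D^2w_2-\lambda\nu\nu^\top\big)\big](t,x).
$$
By \eqref{C}, this is negative for $\lambda$ large. The claim follows, and $w:=w^\eps+\int_\cdot^Te$ has the required properties.
\end{proof}

\begin{cor}\label{local}
If $\vp$ is strict on a compact set $K$ and $\vp>u$ on $\partial K$, then $\vp\ge u$ on $K$.
\end{cor}

\begin{proof}
Let $w_1,w_2\in\Sc$ and $M>\sup|w_1-w_2|$. Let $\zeta\ge0$ be smooth, equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. For $R$ large, $w_2+M\zeta(x/R)$ is strict on $\{|x|\le2R\}$, by our choice of $\delta_0$ and $w_0$. By Lemma \ref{glue}, $\min(w_1,w_2)$ is therefore dominated by no less than an element of $\Sc$, up to an arbitrarily small error on any given compact set. By induction, the same holds for finite minima. Since $\partial K$ is compact, we deduce that $w_1<\vp$ on $\partial K$ for some $w_1\in\Sc$. We conclude by Lemma \ref{glue} with $w_2=\vp$.
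\end{proof}

If $\bar F$ is non-decreasing in $z$, the next result follows from Lemma \ref{verif} with $\Psi_s=w(s,\cdot)$. In general, the hedger needs a gamma larger than $D^2w$, and the best one may be a discontinuous function of $(t,x)$.

\begin{prop}\label{hedge}
Each $w\in\Sc$ is a $k$-supersolution for some $k$, and satisfies $w\ge\vr$.
\end{prop}

\begin{proof}
By compactness, $\Oc$ is covered by $O_0=\{|x|>R\}$ and by bounded open sets $O_1,\dots,O_n$, for which there are $c>0$ and matrices $z_0=2\delta_0I,z_1,\dots,z_n$ such that
$$
(\cdot,z_i)\in\Dc,\qquad z_i\ge D^2w+3cI,\qquad\dt w+\bar F(\cdot,z_i)\le-3c\qquad\mbox{on }\overline{O_i}.
$$
This gives the first assertion. The inequality $w(T,\cdot)\ge\hat g$ holds by definition of $\hat g$.

\step1 We obtain a smooth choice of gamma by chattering in time. Let $(p_i)$ be a smooth partition of unity subordinate to $(O_i)$, and set $P_i:=p_0+\dots+p_i$, $P_{-1}:=0$. Let $\kappa\ge0$ be smooth and $1$-periodic, with unit mass per period, and supported within $\eps$ of $\Z$. Define
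$$
\theta_i(\tau,t,x):=\int_{P_{i-1}(t,x)}^{P_i(t,x)}\kappa(\tau-r)dr,\qquad\Gamma^\circ:=\sum_i\theta_iz_i.
$$
The $\theta_i$ are convex weights, and $\theta_i=0$ outside $O_i$. Thus $(t,x,\Gamma^\circ)$ stays in some $\Dc_k$ which does not depend on $\eps$, and $\Gamma^\circ\ge D^2w+3cI$. By uniform continuity of $\bar F$, there is $C$, independent of $\eps$, such that
$$
\dt w+\bar F(\cdot,\Gamma^\circ)\le-2c+e,\qquad e:=C\Big(1-\sum_i\theta_i^2\Big).
$$
The function $e$ vanishes for $|x|$ large. It also vanishes unless $\tau$ is within $\eps$ of some $P_i+\Z$. Its mean $\bar e(t,x)$ over $\tau$ is therefore at most $c/2$, for $\eps$ small. The function $N(\tau,t,x):=\int_0^\tau(\bar e-e)d\tau'$ is smooth, periodic in $\tau$, and compactly supported in $x$. Set
$$
\bar w(t,x):=w(t,x)+h\big[N(t/h,t,x)+\sup|N|\big],\qquad\Gamma(t,x):=\Gamma^\circ(t/h,t,x).
$$
Then $0\le\bar w-w\le Ch$, $D^2\bar w=D^2w+O(h)$ and $\dt\bar w=\dt w+\bar e-e+O(h)$. For $h$ small,
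$$
\dt\bar w+\bar F(\cdot,\Gamma)\le-c,\qquad K:=\Gamma-D^2\bar w\ge cI.
$$
It remains to prove that $\vr\le\bar w$.

\step2 Let $\chi$ be smooth and concave on $\R_+$, constant on $[1,\infty)$, with $\chi(0)=0$ and $\chi'(0)=1/2$. Write $\Delta:=x-m$ and set, for $\delta,\eps>0$,
$$
\Phi(s,x,m):=\bar w(s,x)+\eps^2\chi\big(\eps^{-2}\Delta\cdot K(s,m)\Delta\big)+\delta\jb\Delta.
$$
The Hessian in $x$ of the middle term is bounded and at most $K(s,m)$. It vanishes unless $|\Delta|\le\eps/\sqrt c$. For $\delta$ small and then $\eps$ small, we thus have $D_x^2\Phi\le\Gamma(s,x)+2\delta I$. By (A1), $(s,x,D^2_x\Phi)$ stays in some $\Dc_{k'}$.

The function $E:=\partial_s\Phi+\bar F(s,x,D_x^2\Phi)$ is bounded and uniformly continuous. At $\Delta=0$, it equals $\dt\bar w+\bar F(\cdot,\Gamma+\delta I)$, which is at most $-c/2$ for $\delta$ small. Hence $E\le0$ for $|\Delta|\le r$, for some $r>0$. Moreover, for $\eps$ small,
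$$
\Delta\cdot D_m\Phi=\chi'\big(-2\Delta\cdot K\Delta+O(|\Delta|^3)\big)-\delta|\Delta|^2/\jb\Delta\le-\delta|\Delta|^2/\jb\Delta.
$$
Fix $(t,x)$ and consider the rule $\Psi_s:=\Phi(s,\cdot,m_s)$, where
$$
\dot m_s=\Lambda(X_s-m_s)/\jb{X_s-m_s},\qquad m_t=x.
$$
Its cost rate is at most $E-\Lambda\delta|\Delta|^2/\jb\Delta^2$, which is non-positive for $\Lambda$ large. Lemma \ref{verif} gives $\vr(t,x)\le\bar w(t,x)+\delta$, and we let $\delta\to0$.
\end{proof}

\subsection{Characterization of the price}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{hedge}, $\vr\le u\le w_0$. In particular, $u$ is bounded from below. It is usc, as an infimum of continuous functions.

\step1 Suppose that $\vp$ touches $u$ strictly from above at a point with $t<T$, and that $\dt\vp+H(\cdot,D^2\vp)<0$ there. Since $H$ is usc, $\vp$ is strict on a small closed ball $K$ around this point. For $\eta>0$ small, $\vp-\eta>u$ on $\partial K$, which contradicts Corollary \ref{local}. Hence $u$ is a subsolution. As $u$ is an infimum of supersolutions, $u_*$ is a supersolution \cite[Lemma 4.2]{CIL}.

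\step2 We construct upper barriers. Fix $(t,x_0)\in\Oc$ and $\eta\in(0,1)$. Let $h$ be continuous and bounded from below. Assume that there are smooth $h_n$ such that $h_n\to h$ and ${\rm dist}(D^2h_n,\Dc(t,\cdot))\to0$, locally uniformly. Set
$$
\bar h:=(1-\eta)h_n+\eta\big(w_0(0,\cdot)+\delta_0|\cdot-x_0|^2+1\big).
$$
The Hessian of the bracket has norm at most $3\delta_0$, and $\Dc(t,\cdot)$ is convex. We can thus choose a large closed ball $B$ around $x_0$, and then $n$ large, such that
$$
\bar h>w_0(0,\cdot)\mbox{ on }\partial B,\qquad\bar h>\min(h,w_0(0,\cdot))\ \mbox{ and }\ (t,\cdot,D^2\bar h)\in\Dc\ \mbox{ on }B.
$$
Take $\delta$ small and then $C$ large. For $s\in[t,(t+\delta)\wedge T]$, the function $(t',x)\mapsto\bar h(x)+C(s-t')$ satisfies the strict differential inequality on $[(t-\delta)^+,s]\x B$. It exceeds $w_0$ on $\partial B$, and at time $t-\delta$ if $t\ge\delta$. By Corollary \ref{local},
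\begin{equation}\label{barrier}
u(t,x_0)\le\bar h(x_0)+C(s-t)
\end{equation}
if either $s=T$ and $h\ge g$, or $s<T$ and $\bar h>u(s,\cdot)$ on $B$.

Apply this with $t=s=T$ and $h$ as in the definition of $\hat g$. Letting $n\to\infty$ and $\eta\to0$ gives $u(T,\cdot)\le\hat g$. Hence $u(T,\cdot)=\hat g$. By Corollary \ref{lower}, $\vr$ dominates all the subsolutions that are below $\hat g$ at $T$, and in particular $u$. Thus $\vr=u$, and (i) is proved.

\step3 Assume that $u(s,\cdot)$ is lsc at $x_0$. Given $\eta>0$, there is $L$ such that $u(s,\cdot)\ge u(s,x_0)-\eta-L|\cdot-x_0|^2$. By (A3), $C:=-\inf H(\cdot,-2LI)$ is finite. For $w\in\Sc$, the function $w(t,x)+L|x-x_0|^2+C(s-t)$ attains its minimum over $[0,s]\x\R^d$. It can not do so at a time $t<s$, because $w$ is strict. It follows that
$$
u(t,x)\ge u(s,x_0)-\eta-L|x-x_0|^2-C(s-t),\qquad t\le s.
$$
Taking $s=T$ and recalling that $u$ is usc, we obtain (ii).

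\step4 We prove (iii). Given $\eta>0$, choose $L$ such that $|\hat g(x)-\hat g(x')|\le\eta+L|x-x'|$. For $w\in\Sc$, set
$$
w_L(t,x):=\eta+\min_{x'}\{w(t,x')+L|x-x'|\},
$$
so that $w_L(T,\cdot)\ge\hat g$. Let $\vp$ touch $w_L$ from below at $(t,x)$, $t<T$, and let $x'$ be a minimizer. If $x'=x$, then $\vp$ touches $w+\eta$ and \eqref{ksuper} holds. If $x'\ne x$, then $\partial_x^2\vp(t,x)\le0\le\partial_x^2w(t,x')$ and
$$
\dt\vp(t,x)\le\dt w(t,x')<-H(t,x',0)=0,
$$
so that \eqref{ksuper} holds with $z=0$. By Proposition \ref{comp}, $u\le w_L$. Taking the infimum over $w$ gives $|u(t,x)-u(t,x')|\le\eta+L|x-x'|$. The functions $u(t,\cdot)$ are therefore equicontinuous.

In view of Step 3, it remains to show that $u(t,\cdot)\le h$ whenever $u(s_j,\cdot)\to h$ locally uniformly and $s_j\downarrow t$. Each $u(s,\cdot)$ satisfies $\partial_x^2u\le\bar\gamma(s,\cdot)$ in the sense of distributions, since an infimum of concave functions is concave. Hence $h''\le\bar\gamma(t,\cdot)$, and the mollifications of $h$ can be used in Step 2. Since $h\le w_0(0,\cdot)$, we have $\bar h>u(s_j,\cdot)$ on $B$ for $j$ large. We conclude from \eqref{barrier}, by letting $j\to\infty$, then $n\to\infty$ and $\eta\to0$.
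\end{proof}

\section{Constant impact matrix}\label{sec:const}

We now drop \eqref{C} and assume \eqref{Df}. The coefficients may still depend on $(t,x)$. In the variables \eqref{dyn2}, the gamma is no longer bounded from above. This allows the hedger to switch from one function to another at an arbitrarily small cost, so that no gluing is needed.

\begin{theo}\label{const}
Assume that \eqref{Df} holds for some $f\ge0$, and that $g$ is continuous. Then \eqref{pdef} has a largest subsolution $U$ such that $U(T,\cdot)\le g^f$. It is a viscosity solution, $U(T,\cdot)=g^f$, and
\begin{equation}\label{formula}
\vr(t,x)=\inf_{y\in\R^d}\{U(t,x-fy)+\tfrac12y\cdot fy\},\qquad t<T.
\end{equation}
In particular, for $f=0$, $\vr$ is the largest viscosity solution of \eqref{pde} that is below $g$ at $T$, in any dimension and whether or not \eqref{C} holds.
\end{theo}

\begin{proof}
Let $\Uc$ be the set of Lipschitz functions $w$ on $\Oc$, with $w(T,\cdot)\ge g^f$, for which there are $k,\delta>0$ with the following property. For each $(t,\xi)$, $t<T$, there is $(\tau,p,z)$ such that
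$$
|\tau|+|p|\le k,\qquad(t,\xi+fp,z)\in\Dc_k,\qquad\tau+\bar F(t,\xi+fp,z)\le0,
$$
and, for $0\le s-t\le\delta$ and $|\Delta|\le\delta$,
\begin{equation}\label{parab}
w(s,\xi+\Delta)\le w(t,\xi)+\tau(s-t)+p\cdot\Delta+\tfrac12\Delta\cdot\tilde z\Delta.
\end{equation}
This class is stable under finite minima. Set $U:=\inf\{w:w\in\Uc\}$. In Steps 1 and 2, we fix $w\in\Uc$, $t<T$, $x$ and $y$, and we prove that
\begin{equation}\label{upper}
\vr(t,x)\le w(t,x-fy)+\tfrac12y\cdot fy.
\end{equation}

\step1 We first construct a rule over one period. Let $\eta>0$, and let $(t_j)$ be a grid of $[t,T]$ with step $h$ and $t_0=t$. Given $r\in(0,\delta/2)$, let $\chi$ be a smooth cut-off, equal to $1$ for $|\Delta|\le2r$ and to $0$ for $|\Delta|\ge3r$. Let $\pi(\Delta):=\Pi(|\Delta|)$, where $\Pi$ is smooth, $\Pi=0$ on $[0,r]$, $\Pi''>0$ on $(r,4r)$ and $\Pi''=0$ on $[4r,\infty)$. For a center $\xi^j$, with associated triple $(\tau,p,z)$ at time $t_j$, define on $[t_j,t_{j+1}]$
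\begin{align*}
\psi_j(s,\xi^j+\Delta):={}&w(t_j,\xi^j)+\tau(s-t_j)+p\cdot\Delta+\tfrac12\chi(\Delta)\Delta\cdot\tilde z\Delta\\
&+\Big(\Lambda+\frac{t_{j+1}-s}h\Big)\pi(\Delta).
\end{align*}
The function $\pi$ is convex. Its Hessian is uniformly positive on $\{2r\le|\Delta|\le3r\}$, and $\pi\ge c(1+|\Delta|)$ for $|\Delta|\ge2r$. We can thus fix $\Lambda$, depending on $r$ but not on $j$, $\xi^j$ or $h\le r$, such that:
\begin{itemize}
\item $D^2\psi_j\ge\tilde z$ for $|\Delta|\le2r$, and $D^2\psi_j\ge0$ for $|\Delta|\ge2r$;
\item $\psi_j(t_{j+1},\cdot)\ge w(t_{j+1},\cdot)$, by \eqref{parab} for $|\Delta|\le2r$, and because $w$ is Lipschitz for $|\Delta|\ge2r$.
\end{itemize}
In particular, $D^2\psi_j$ stays in a compact subset of $\{a:I+f^{1/2}af^{1/2}>0\}$.

If $r$ is small, uniform continuity of $\bar F$ shows that the cost rate of $\psi_j$ is at most $\eta$ for $|\Delta|\le r'$, for some $r'>r$ that does not depend on $h$. For $|\Delta|\ge r'$, it is at most $C-\Pi(r')/h$. We fix $h$ so small that the cost rate is at most $\eta$ everywhere.

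\step2 We now connect the periods. Let $L$ be the sum of the Lipschitz constants in space of $w$ and of the $\psi_j$, and let $\eps>0$, $0<\kappa<h/2$. On $[t_0,t_1]$, take $\Psi_s:=\psi_0(s,\cdot)$ with $\xi^0:=x-fy$. For $j\ge1$, given $\Psi_{t_j}\ge w(t_j,\cdot)$, we proceed in three phases.

On $[t_j,t_j+\kappa]$, we raise the function away from the path:
$$
\Psi_s:=\Psi_{t_j}+\frac L\kappa\int_{t_j}^s\big(\eps^2+|\cdot-\xi_{s'}|^2\big)^{1/2}ds'.
$$
Then $\dot\Psi_s(\xi_s)=L\eps/\kappa$. Let $\bar\xi$ be the mean of $\xi$ over this interval. Choose $\xi^j$ in a fixed lattice, in a measurable way, such that $|\xi^j-\bar\xi|\le\eps$. By Jensen's inequality,
$$
\Psi_{t_j+\kappa}\ge w(t_j,\cdot)+L|\cdot-\xi^j|-L\eps\ge\psi_j(t_j+2\kappa,\cdot)-L\eps-2k\kappa.
$$
On $[t_j+\kappa,t_j+2\kappa]$, we interpolate linearly between $\Psi_{t_j+\kappa}$ and $\psi_j(t_j+2\kappa,\cdot)$, so that $\dot\Psi_s\le L\eps/\kappa+2k$. On $[t_j+2\kappa,t_{j+1}]$, we take $\Psi_s:=\psi_j(s,\cdot)$.

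We have only added convex functions and taken convex combinations. Hence $D^2\Psi$ stays in a compact subset of $\{a:I+f^{1/2}af^{1/2}>0\}$, which depends on $\eps$ but not on $\kappa$. Thus $\Psi$ is a rule, $\Psi_T\ge g^f$, and its total cost is at most
$$
\eta T+(T/h)(2L\eps+C_\eps\kappa).
$$
Apply Lemma \ref{verif}, and let $\kappa\to0$, $\eps\to0$ and $\eta\to0$ in this order. Since $\Psi_t(\xi^0)=w(t,\xi^0)$, we obtain \eqref{upper}.

\step3 Given $\xi_0$ and $\eta>0$, we have $g^f\le g^f(\xi_0)+\eta+L|\cdot-\xi_0|$ for some $L$. For $C$ large, the function
$$
g^f(\xi_0)+\eta+(\eta^2+L^2|\xi-\xi_0|^2)^{1/2}+C(T-t)
$$
belongs to $\Uc$. Hence $U(T,\cdot)=g^f$ and $U\le C\jb\cdot$. By \eqref{upper} with $y=0$, $U$ is bounded from below. By \eqref{parab}, each $w\in\Uc$ is then a $k$-supersolution for some $k$. It follows that $U_*$ is a supersolution of \eqref{pdef}. By Proposition \ref{comp}, $U$ dominates every subsolution that is below $g^f$ at $T$.

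Suppose that $\vp$ touches $U$ strictly from above at a point with $t<T$, where $\dt\vp+H^f(\cdot,D\vp,D^2\vp)<0$. Then there are $\tau$ and $z$ such that $\tau>\dt\vp$, $\tilde z>D^2\vp$ and $\tau+\bar F(t,\xi+fD\vp,z)<0$ on a small closed ball $K$ around this point. By compactness, there are $\eta>0$ and $w\in\Uc$ with $w<\vp-\eta$ on $\partial K$. The function equal to $\min(w,\vp-\eta)$ on $K$ and to $w$ elsewhere belongs to $\Uc$. This contradicts the definition of $U$. Hence $U$ is a subsolution, and \eqref{formula} follows from \eqref{upper} and Corollary \ref{lower}.
\end{proof}

\section{A counterexample with two assets}\label{sec:counter}

We take $d=2$, $\mu=0$, $\sigma=I$, and the constraint $\gamma<I$, that is \eqref{Df} with $f=I$. Set $\kappa:=10^{-3}$ and define $F$ through
$$
\bar F(z):=G(\lambda_{\max}(z)),\qquad G(a):=a^++\min(a+\tfrac32\kappa,0).
$$
Then $H=\bar F$ is Lipschitz and non-decreasing on $\Dc$, and $H(0)=0$. Condition \eqref{C} fails because $G$ is not convex. With $\omega(r):=1-\cos r$, the payoff is $g:=\min(h_1,h_2)$, where
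$$
h_1:=-2\kappa\omega(x_1)-2\kappa\omega(x_2)+\tfrac14\sin x_2,\qquad h_2:=-2\kappa\omega(x_2)-\tfrac14\sin x_2.
$$
Since $|D^2h_i|<1/2$, we have $\hat g=g$.

\begin{theo}\label{counter}
There are $\tau,c,M,\rho>0$ such that, for all $T>2\tau$,
$$
\vr(t,\cdot)\le-c\ \mbox{ if }\ \tau\le T-t\le2\tau,\qquad\vr(t,\cdot)\ge-Me^{-\rho(T-t)}\ \mbox{ for all }t<T.
$$
Consequently, for $T$ large, the usc envelope $\vr^*$ is not a viscosity subsolution of \eqref{pde}.
\end{theo}

\begin{proof}
\step1 Choose smooth periodic functions $k_i$ such that $0<k_i-\bar F(D^2h_i)<\kappa/8$. Near $T$, $h_i+(T-t)k_i$ is a classical supersolution of \eqref{pde}, with Hessian less than $I/2$. By Lemma \ref{verif} with $f=0$, it dominates $\vr$. Hence, for $T-t$ small,
$$
2\vr(t,\cdot)\le h_1+h_2+(T-t)(k_1+k_2).
$$
The periodic function $h_1+h_2=-2\kappa\omega(x_1)-4\kappa\omega(x_2)$ is negative outside the lattice $\mathbb L:=(2\pi\Z)^2$, on which it vanishes. On $\mathbb L$, we have $\bar F(D^2h_1)=G(-2\kappa)=-\kappa/2$ and $\bar F(D^2h_2)=G(0)=0$, so that $k_1+k_2<0$. This gives the first inequality.

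\step2 We now use $f=I$. Given $\xi_1$, set $x_2:=\arcsin(4\kappa\omega(\xi_1))\le2\pi\kappa\omega(\xi_1)$. Then $h_1=h_2$ at $(\xi_1,x_2)$, and therefore
$$
g^f(\xi_1,0)\ge-\kappa\omega(\xi_1)-2\kappa\omega(x_2)-\tfrac12x_2^2\ge-(1+8\pi^2\kappa)\kappa\omega(\xi_1)\ge-\tfrac54\kappa\omega(\xi_1).
$$
Define $U:=\max(U_1,U_2)$, where
$$
U_1(\xi):=\begin{cases}-\frac54\kappa\omega(\xi_1)&\mbox{if }\xi_2\in2\pi\Z,\\-\infty&\mbox{otherwise,}\end{cases}\qquad U_2(t,\xi):=-a(t)\big(1-e^{-{\rm dist}(\xi,\mathbb L)}\big),
$$
and $a(t):=Me^{-\rho(T-t)}$. The function $g$ is Lipschitz and vanishes on $\mathbb L$, and ${\rm dist}(\cdot,\mathbb L)<5$. Hence $U(T,\cdot)\le g^f$ for $M$ large. We claim that $U$ is a subsolution of \eqref{pdef} for $\rho:=e^{-5}/(1+M)$.

Let $\vp$ touch $U$ from above at $(t,\xi)$, $t<T$. Let $z<I$ be such that $\tilde z\ge D^2\vp$, and recall that
$$
\lambda_{\max}(z)=\lambda_{\max}(\tilde z)/(1+\lambda_{\max}(\tilde z)).
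$$
If $U=U_1$ at this point, then $\dt\vp\ge0$ and $\partial^2_{\xi_1}\vp\ge-\frac54\kappa$. It follows that $\lambda_{\max}(z)\ge-\frac32\kappa$, so that $\bar F(z)\ge0$.

Otherwise $\xi\notin\mathbb L$. If $\ell$ is a nearest point of $\mathbb L$, then $\vp$ touches $-a(t)(1-e^{-|\cdot-\ell|})$ from above. Thus $\dt\vp\ge-\rho a(t)$ and, looking in the radial direction, $\lambda_{\max}(D^2\vp)\ge e^{-5}a(t)$. It follows that $\bar F(z)\ge\rho a(t)$.

In both cases $\dt\vp+\bar F(z)\ge0$, which proves the claim. By Corollary \ref{lower}, $\vr(t,\cdot)\ge\inf U(t,\cdot)\ge-a(t)$.

\step3 Since $g\le0$ and $F(0)=0$, we have $\vr\le0$. By Step 1, $\vr^*(T-3\tau/2,\cdot)\le-c$, and the constant $-c$ is a $1$-supersolution. If $\vr^*$ were a subsolution of \eqref{pde}, Proposition \ref{comp} with $f=0$ and horizon $T-3\tau/2$ would give $\vr(0,\cdot)\le-c$. This is impossible when $Me^{-\rho T}<c$.
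\end{proof}

\begin{remarque}
A hedger who starts at $T-\tau$ chooses his initial delta, and hence the side of the kink $\{h_1=h_2\}$ on which he stands. One who started earlier can be held on the kink, which he can not leave for free because $\gamma<I$. The variable $X-fY$ keeps track of this, whereas $X$ does not.
\end{remarque}

\begin{remarque}
The example does not rely on a lack of smoothness or of strict parabolicity. Fix $T$ large, mollify $\bar F$, add $\eps\Tr[\arctan z]$, and subtract the value at $0$. This changes $\bar F$, and therefore $\vr$, by a uniformly small amount, so that Step 3 still applies. The new function is smooth and satisfies $D_z\bar F>0$. We can also add $\Tr[j(z)]$, where $j$ is smooth and non-decreasing, vanishes on $(-\infty,1/2]$ and blows up at $1$. This can only increase $\vr$, and leaves Step 1 unchanged.
\end{remarque}

\end{document}
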